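\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs,cite}
\usepackage{hyperref}
\def\d{{\,\rm d}}
\def\dist{\operatorname{dist}}
\def\bbC{\mathbb{C}}
\def\bbS{\mathbb{S}}
\def\strain{\boldsymbol{\epsilon}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{A short proof of linearization in magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Almi, Kru\v{z}\'ik, and Molchanova that linear magnetoelasticity is the small-strain $\Gamma$-limit of a nonlinear Eulerian--Lagrangian model. The convergence of magnetizations composed with deformations, which is the main difficulty, is obtained from the saturation constraint by one change of variables. Strong convergence of almost minimizers follows from the $L^2$ rigidity estimate applied to a difference of displacements.
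\end{abstract}

\maketitle

\section{Introduction}

A magnetoelastic solid changes its shape when it is magnetized. Each direction of magnetization favors a particular strain, so that an applied field, by turning the magnetization, also deforms the body. At large strains the elastic energy is written on the reference configuration and the magnetic energy on the deformed one \cite{Brown,JK}. At small strains the two configurations are identified, and the preferred strain is a quadratic function of the magnetization \cite{DJ}.

Existence results for large-strain models can be found in \cite{RL,KSZ,BHM,BDK,Bre23,DS}. In pure elasticity, the passage from large to small strains was justified by Dal Maso, Negri, and Percivale \cite{DNP}; see also \cite{ADD} and \cite[Section~7.2]{CDM}. The magnetoelastic result is due to Almi, Kru\v{z}\'ik, and Molchanova \cite{AKM}, and a variant including homogenization appears in \cite{CDDR}. The purpose of this note is to prove the result of \cite{AKM} by simpler means.

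Let $\Om\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Om$ be relatively open with $\cH^{d-1}(\Gamma)>0$. Fix $p>d$ and $w\in W^{2,\infty}(\Om;\R^d)$. We write $W^{k,q}_w$ for the set of maps in $W^{k,q}(\Om;\R^d)$ that equal $w$ at $\cH^{d-1}$-a.e.\ point of $\Gamma$. Maps in $W^{1,p}$ are taken continuous on $\overline\Om$. The admissible deformations and the deformed configurations are
\[
\mathcal Y:=\{y\in W^{1,p}(\Om;\R^d):\ \det\nabla y>0\text{ a.e.},\ y\text{ is a.e.\ injective}\},
\qquad \Om^y:=y(\Om)\setminus y(\partial\Om).
\]
Magnetizations are always extended by zero, so all states belong to the Hilbert space
\[
X:=W^{1,2}(\Om;\R^d)\times L^2(\R^d;\R^d).
\]

For $\eps\in(0,1]$, the class $\cA^w_\eps$ consists of the pairs $(u,m)$ such that $u\in W^{1,p}_w$, $y:=id+\eps u\in\mathcal Y$, $m\in W^{1,2}(\Om^y;\R^d)$, and the Lagrangian magnetization $M$ satisfies the saturation (Heisenberg) constraint:
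\begin{equation}\label{e:saturation}
M:=(m\circ y)\det\nabla y,\qquad |M|=1\quad\text{a.e.\ in }\Om.
\end{equation}
With $e(M):=\frac1d I-M\otimes M$, the rescaled energy of such a pair is
\[
\cG_\eps(u,m):=\frac1{\eps^2}\int_\Om\Phi\big(\exp(\eps e(M))\nabla y\big)\d x
+\frac12\int_{\Om^y}|\nabla m|^2\d z+\frac{\mu_0}2\int_{\R^d}|\nabla v_m|^2\d z .
\]
Here $\mu_0>0$, and $v_m$ solves $\nabla\cdot(m-\mu_0\nabla v_m)=0$ in $\R^d$ with $\nabla v_m\in L^2$. The three terms are the elastic, exchange, and magnetostatic energies.

Put $\varrho(F):=\dist(F,SO(d))$. The Borel function $\Phi\colon\R^{d\times d}\to[0,\infty]$ is subject to the following conditions:
\begin{enumerate}
\item[(a)] $\Phi(RF)=\Phi(F)$ for all $R\in SO(d)$;
\item[(b)] $\Phi$ is $C^2$ near $SO(d)$;
\item[(c)] $\Phi$ vanishes on $SO(d)$;
\item[(d)] $\Phi\ge g_p\circ\varrho$, where $g_p(t)=\frac{t^2}2$ for $t\le1$ and $g_p(t)=\frac{t^p}p+\frac12-\frac1p$ for $t>1$;
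\item[(e)] for some $a>1$ and $C>0$, $(\det F)^{-a}\le C(1+\Phi(F))$ whenever $\det F>0$.
\end{enumerate}

Let $H_w$ be the closure of $W^{1,p}_w$ in $W^{1,2}(\Om;\R^d)$. On $\cA^w_0:=H_w\times W^{1,2}(\Om;\bbS^{d-1})$ we define the limit energy
\[
\cG_0(u,m):=\frac12\int_\Om\bbC(\strain(u)+e(m)):(\strain(u)+e(m))\d x
+\frac12\int_\Om|\nabla m|^2\d x+\frac{\mu_0}2\int_{\R^d}|\nabla v_m|^2\d z,
\]
where $\bbC:=D^2\Phi(I)$ and $\strain(u):=\frac12(\nabla u+\nabla u^\top)$. For $\eps\ge0$ we set $\cG_\eps:=+\infty$ on $X\setminus\cA^w_\eps$. Throughout, $\eps\to0$ along an arbitrary sequence.

The following is \cite[Theorem~1.1]{AKM}. Remark~\ref{r:formulation} explains two points of its formulation.

\begin{theorem}\label{t:gamma}
Under assumptions {\rm(a)--(e)}, the functionals $\cG_\eps$ $\Gamma$-converge to $\cG_0$ in the weak topology of $X$. Recovery sequences can be chosen to converge strongly in $X$.
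\end{theorem}

We also prove its two companions, \cite[Theorems~1.3 and~1.4]{AKM}. Given $f\in L^2(\Om;\R^d)$ and $h\in L^2(\R^d;\R^d)$, set for $\eps\ge0$
\[
\cF_\eps(u,m):=\cG_\eps(u,m)-\int_\Om f\cdot u\d x-\int_{\R^d}h\cdot m\d z,
\qquad s_\eps:=\inf_X\cF_\eps .
\]

\begin{theorem}\label{t:min}
Assume {\rm(a)--(e)}. Then $s_0$ is attained and $s_\eps\to s_0$. If $(u_\eps,m_\eps)\in\cA^w_\eps$ and $\cF_\eps(u_\eps,m_\eps)=s_\eps+o(1)$, then a subsequence converges weakly in $X$ to a minimizer $(u,m)$ of $\cF_0$. Along it, $m_\eps\to m$ and $\chi_{\Om^{y_\eps}}\nabla m_\eps\weakto\chi_\Om\nabla m$ in $L^2(\R^d)$, where $y_\eps=id+\eps u_\eps$.
\end{theorem}

Subsequences cannot be avoided, since for $h=0$ all the energies are even in $m$.

\begin{theorem}\label{t:strong}
Assume {\rm(a)--(e)}. If $(u_\eps,m_\eps)\weakto(u,m)$ in $X$ and $\cG_\eps(u_\eps,m_\eps)\to\cG_0(u,m)<\infty$, then $(u_\eps,m_\eps)\to(u,m)$ strongly in $X$. In particular, the subsequence in Theorem~\ref{t:min} converges strongly in $X$.
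\end{theorem}

Section~\ref{s:aux} collects the tools, Section~\ref{s:compactness} contains the main argument, and the three theorems are deduced in Section~\ref{s:conv}.

\begin{remark}[The formulation]\label{r:formulation}
Our statement differs from the printed one in two respects. Neither loses generality.

(i) In \cite{AKM}, condition (e) reads $\Phi(F)\ge C((\det F)^{-a}-1)$. This implies our (e), which is the inequality actually used there. The printed form should not be taken literally: at $F=(1-t)I$ its right-hand side has order $t$, while $\Phi(F)=O(t^2)$.

(ii) In \cite{AKM}, the limit displacements range over $W^{1,2}_w$, and the equality $H_w=W^{1,2}_w$ is used tacitly at the end of the upper bound. It holds if $\Gamma=\partial\Om$, or if $\Gamma$ has Lipschitz boundary in $\partial\Om$ \cite[Proposition~A.2]{ADD}. Whenever it holds, Theorem~\ref{t:gamma} is the statement of \cite{AKM}. Whenever it fails, that statement has to be corrected as above, because $H_w$ is weakly closed and contains all admissible displacements. Remark~\ref{r:example} shows that this does happen for some open sets $\Gamma$. Defining the limit class as a closure follows \cite{DNP}.
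\end{remark}

\begin{remark}[Comparison with earlier proofs]
The main difficulty is the strong convergence of $M_\eps=(m_\eps\circ y_\eps)\det\nabla y_\eps$, since the $m_\eps$ need not be continuous. The proof in \cite{AKM}, which follows \cite{Bre21}, derives a rate for $y_\eps\to id$ from rigidity in $L^p$. It balances this rate against a Lusin-type Lipschitz approximation of an extension of $m_\eps$, and controls several exceptional sets by equi-integrability. Two other methods have been used under the different constraint $|m|=1$. The one in \cite{BDK} combines equi-integrability of the Jacobians of the inverse deformations with the theorems of Egorov and Lusin. The one in \cite{CDDR} differentiates the composition and requires $a>p/(p-2)$.

Here we observe that, by \eqref{e:saturation}, $y_\eps$ pushes the measures $M_\eps\d x$ and $\d x$ forward to $m_\eps\d z$ and $|m_\eps|\d z$. The first fact shows that $M_\eps$ and $m_\eps$ have the same weak limit. The second, with Rellich's theorem, shows that this limit has length one. Unit vector fields that converge weakly to a unit vector field converge strongly. No rate, approximation of $m_\eps$, inverse deformation, or chain rule enters this argument. In fact, the two sequential $\Gamma$-convergence inequalities need neither geometric rigidity nor (e).

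The closest precedent is due to Kru\v{z}\'ik, Stefanelli, and Zeman \cite[Remark~2.2]{KSZ}. They treat compositions by weak convergence and convergence of norms in the incompressible case, where $\det\nabla y=|m|=1$; our argument carries their idea over to the constraint \eqref{e:saturation}. The local compactness of $m_\eps$ goes back to \cite{RL}. Lemma~\ref{l:rigidity} and the truncated Taylor expansion are essentially from \cite{DNP}, and the recovery sequence is that of \cite{AKM}. For strong convergence of displacements, \cite{AKM} refers to \cite[Section~7.2]{FJM06}. The usual route is to prove that $|\nabla u_\eps|^2$ is equi-integrable by a refined rigidity estimate, see, e.g., \cite{NR}. We apply the plain $L^2$ estimate to $u_\eps-u$ instead.
\end{remark}

\section{Auxiliary results}\label{s:aux}

Constants $C$ may depend on $\Om$, $\Gamma$, $p$, $\Phi$, $w$, $f$, and $h$, but not on $\eps$ or on the state. Matrices carry the Frobenius norm, so $\varrho$ is $1$-Lipschitz.

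Two classical facts underlie the definition of the model. First, if $y\in\mathcal Y$, then images and preimages of null sets are null, $\Om^y$ is open and differs from $y(\Om)$ by a null set, and
\begin{equation}\label{e:cov}
\int_{\Om^y}g\d z=\int_\Om(g\circ y)\det\nabla y\d x\qquad\text{for all }g\in L^1(\Om^y);
\end{equation}
see \cite{MM,Haj,FG} and \cite[Section~2]{BDK}. Second, $\mu_0\nabla v_m$ is the orthogonal projection of $m$ onto the closed subspace of gradients in $L^2(\R^d;\R^d)$; see \cite[Proposition~8.8]{BHM}. The magnetostatic energy is therefore strongly continuous and weakly lower semicontinuous on $L^2(\R^d;\R^d)$.

Let $Q(A):=\frac12\bbC A:A$. Conditions (b)--(d) give $\Phi(I)=0$, $D\Phi(I)=0$, $Q\ge0$, and
\begin{gather}
\varrho^2\le2\Phi,\qquad \varrho^p\le p\,\Phi,\label{e:growth}\\
|\Phi(I+A)-Q(A)|\le\omega(t)|A|^2\quad\text{for }|A|\le t,\qquad\text{where }\lim_{t\to0}\omega(t)=0.\label{e:taylor}
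\end{gather}
If $A$ is skew, then $\Phi(\exp(tA))=0$ for all $t$, so $Q(A)=0$. Since $Q\ge0$, the Cauchy--Schwarz inequality shows that $Q$ depends only on the symmetric part of its argument. The elastic term of $\cG_0$ thus equals $\int_\Om Q(\nabla u+e(m))\d x$.

\begin{lemma}\label{l:density}
The set $W^{2,\infty}_w$ is dense in $H_w$.
\end{lemma}

\begin{proof}
It suffices to approximate $u\in W^{1,p}_w$. Extend a component of $u-w$ to a continuous, compactly supported $v\in W^{1,p}(\R^d)$. The functions $(|v|-t)^+\operatorname{sgn}v$ tend to $v$ in $W^{1,p}$ as $t\downarrow0$. Each is supported at positive distance from the set $\{v=0\}$, which contains almost all of $\Gamma$. Its mollifications at small scales therefore vanish a.e.\ on $\Gamma$. Adding $w$ back gives the claim.
\end{proof}

We use the rigidity estimate of Friesecke, James, and M\"uller only in its original form.

\begin{theorem}[{\cite[Theorem~3.1]{FJM02}}]\label{t:FJM}
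For every $y\in W^{1,2}(\Om;\R^d)$ there is $R\in SO(d)$ such that $\|\nabla y-R\|_{L^2(\Om)}\le C(\Om)\|\varrho(\nabla y)\|_{L^2(\Om)}$.
\end{theorem}

A Dirichlet condition removes the rotation, as in \cite[Proposition~3.4]{DNP}.

\begin{lemma}\label{l:rigidity}
If $v\in W^{1,2}(\Om;\R^d)$ vanishes on $\Gamma$, then $\|v\|_{W^{1,2}}\le C\|\varrho(I+\nabla v)\|_{L^2}$.
\end{lemma}

\begin{proof}
Place the origin at the barycenter of $\Gamma$. Let $\xi_1,\dots,\xi_d$ be a positively oriented orthonormal eigenbasis of $\int_\Gamma x\otimes x\d\cH^{d-1}$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d\ge0$. Then $\lambda_{d-1}>0$, since otherwise almost all of $\Gamma$ would lie in a subspace of dimension $d-2$.

Put $\delta:=\|\varrho(I+\nabla v)\|_{L^2}$. Theorem~\ref{t:FJM} and the Poincar\'e inequality give a map $\ell(x)=(R-I)x+b$, with $R\in SO(d)$, such that $\|v-\ell\|_{W^{1,2}}\le C\delta$. By the trace inequality,
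\[
\cH^{d-1}(\Gamma)|b|^2+\sum_{i=1}^d\lambda_i|R\xi_i-\xi_i|^2=\int_\Gamma|\ell|^2\d\cH^{d-1}\le C\delta^2 .
\]
As $R\xi_d$ is the vector product of $R\xi_1,\dots,R\xi_{d-1}$, multilinearity gives $|R\xi_d-\xi_d|\le\sum_{i<d}|R\xi_i-\xi_i|$. Hence $|b|+|R-I|\le C\delta$, and so $\|v\|_{W^{1,2}}\le C\delta$.
\end{proof}

\section{Compactness}\label{s:compactness}

For $(u_\eps,m_\eps)\in\cA^w_\eps$ we write $y_\eps:=id+\eps u_\eps$, $J_\eps:=\det\nabla y_\eps$, and $M_\eps:=(m_\eps\circ y_\eps)J_\eps$. Sequences of bounded energy behave as follows.

\begin{proposition}[Compactness]\label{p:compactness}
Let $\sup_\eps\cG_\eps(u_\eps,m_\eps)<\infty$. Then $(u_\eps,m_\eps)$ is bounded in $X$. If $(u_\eps,m_\eps)\weakto(u,m)$ in $X$, then $(u,m)\in\cA^w_0$ and
\begin{align}
\chi_{\Om^{y_\eps}}\nabla m_\eps&\weakto\chi_\Om\nabla m&&\text{weakly in }L^2(\R^d;\R^{d\times d}),\label{e:conv-grad}\\
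M_\eps&\to m&&\text{strongly in }L^2(\Om;\R^d),\label{e:conv-M}\\
m_\eps&\to m&&\text{strongly in }L^2(\R^d;\R^d).\label{e:conv-m}
\end{align}
\end{proposition}

We need two lemmas. The first compares the Eulerian and the Lagrangian magnetization.

\begin{lemma}\label{l:transport}
For $(u,m)\in\cA^w_\eps$ and $\varphi\in C^1_c(\R^d)$,
\begin{equation}\label{e:transport}
\bigg|\int_{\R^d}\varphi\,m\d z-\int_\Om\varphi\,M\d x\bigg|
+\bigg|\int_{\R^d}\varphi\,|m|\d z-\int_\Om\varphi\d x\bigg|
\le2\eps\|\nabla\varphi\|_{L^\infty}\|u\|_{L^1}.
\end{equation}
Moreover,
\begin{equation}\label{e:norm}
\int_{\R^d}|m|^2\d z=\int_\Om\frac{1}{\det\nabla y}\d x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:cov} and \eqref{e:saturation},
\[
\int_{\R^d}\varphi\,m\d z=\int_\Om(\varphi\circ y)\,M\d x,
\qquad
\int_{\R^d}\varphi\,|m|\d z=\int_\Om\varphi\circ y\d x .
\]
Since $|\varphi\circ y-\varphi|\le\eps\|\nabla\varphi\|_{L^\infty}|u|$, this proves \eqref{e:transport}. For \eqref{e:norm}, take $g=|m|^2$ in \eqref{e:cov}.
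\end{proof}

\begin{lemma}\label{l:bounds}
For $\eps\in(0,1]$ and $(u,m)\in\cA^w_\eps$,
\[
\int_\Om|\nabla y|^p\d x+\int_\Om(\det\nabla y)^{-a}\d x+\|m\|_{L^2}^2+\|u\|^2_{W^{1,2}}\le C\big(1+\cG_\eps(u,m)\big).
\]
\end{lemma}

\begin{proof}
Let $F:=\exp(\eps e(M))\nabla y$, so that $\int_\Om\Phi(F)\d x\le\eps^2\cG_\eps(u,m)$. Since $e(M)$ is trace-free and $|e(M)|\le1$, we have $\det F=\det\nabla y$ and $|\nabla y-F|\le C\eps|F|\le C\eps(1+\varrho(F))$. Hence
\[
\varrho(\nabla y)\le C(\varrho(F)+\eps).
\]
The first term is now bounded by \eqref{e:growth}, the second by (e), and the third by \eqref{e:norm} and the second. For the last term, Lemma~\ref{l:rigidity} with $v=\eps(u-w)$ and \eqref{e:growth} give
\[
\eps^2\|u-w\|_{W^{1,2}}^2\le C\int_\Om\big(\varrho(\nabla y)+\eps|\nabla w|\big)^2\d x\le C\eps^2\big(1+\cG_\eps(u,m)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:compactness}]
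Boundedness follows from Lemma~\ref{l:bounds}. Let $(u_\eps,m_\eps)\weakto(u,m)$. Then $u\in H_w$, because $H_w$ is closed and convex.

\smallskip
\noindent\emph{Step 1: the Eulerian magnetizations.}
We have $y_\eps\to id$ in $W^{1,2}$, and $\nabla y_\eps$ is bounded in $L^p$. The compact embedding of $W^{1,p}(\Om)$ in $C(\overline\Om)$ gives $\delta_\eps:=\max_{\overline\Om}|y_\eps-id|\to0$. Let $z\in\Om$ with $\dist(z,\partial\Om)>\delta_\eps$. Then $z\notin y_\eps(\partial\Om)$. The map $x\mapsto z+x-y_\eps(x)$ sends $\overline B(z,\delta_\eps)$ into itself, so $z\in y_\eps(\Om)$ by Brouwer's fixed point theorem. Thus, for small $\eps$, the set $\Om^{y_\eps}$ contains any given ball $B\Subset\Om$. It also misses any given compact set disjoint from $\overline\Om$.

It follows that $m=0$ a.e.\ outside $\Om$, and that $m_\eps$ is eventually bounded in $W^{1,2}(B;\R^d)$. Hence $m_\eps\to m$ weakly in $W^{1,2}(B;\R^d)$ and, by Rellich's theorem, strongly in $L^2(B;\R^d)$. The sequence $\chi_{\Om^{y_\eps}}\nabla m_\eps$ is bounded in $L^2$, and each of its weak cluster points equals $\nabla m$ in $\Om$ and $0$ outside $\overline\Om$. This proves $m\in W^{1,2}(\Om;\R^d)$ and \eqref{e:conv-grad}.

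\smallskip
\noindent\emph{Step 2: the Lagrangian magnetizations.}
By \eqref{e:transport}, $M_\eps-m_\eps\to0$ and $|m_\eps|\to1$ as distributions in $\Om$. Since $|M_\eps|=1$, the first convergence gives $M_\eps\weakto m$ in $L^2(\Om;\R^d)$. Since $|m_\eps|\to|m|$ in $L^2_{\rm loc}(\Om)$ by Step~1, the second gives $|m|=1$ a.e.\ in $\Om$. Therefore $(u,m)\in\cA^w_0$, and
\[
\int_\Om|M_\eps-m|^2\d x=2\int_\Om(1-M_\eps\cdot m)\d x\to0 .
\]

\smallskip
\noindent\emph{Step 3: proof of \eqref{e:conv-m}.}
The functions $1/J_\eps$ tend to $1$ in measure and are bounded in $L^a(\Om)$ with $a>1$, so they tend to $1$ in $L^1(\Om)$. By \eqref{e:norm}, $\|m_\eps\|_{L^2}^2\to|\Om|=\|m\|^2_{L^2}$. Together with $m_\eps\weakto m$, this gives \eqref{e:conv-m}.
\end{proof}

\section{Proof of $\Gamma$-convergence}\label{s:conv}

For $(u_\eps,m_\eps)\in\cA^w_\eps$, define $A_\eps$ by $\exp(\eps e(M_\eps))\nabla y_\eps=I+\eps A_\eps$. Expanding the exponential and using $|e(M_\eps)|\le1$, we find
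\begin{equation}\label{e:A}
|A_\eps-\nabla u_\eps-e(M_\eps)|\le C\eps(1+|\nabla u_\eps|)\qquad\text{a.e.\ in }\Om.
\end{equation}
For a limit state $(u,m)\in\cA^w_0$ we write $A:=\nabla u+e(m)$.

\begin{proof}[Proof of Theorem~\ref{t:gamma}]
By Lemma~\ref{l:bounds}, for each $t$ the sets $\{\cG_\eps\le t\}$ lie in one ball of $X$, on which the weak topology is metrizable. It is therefore enough to prove the two sequential inequalities; see \cite[Proposition~8.10]{DM}.

\smallskip
\noindent\emph{$\Gamma$-liminf inequality.}
Let $(u_\eps,m_\eps)\weakto(u,m)$ in $X$. We may assume that the lower limit of the energies is finite and, passing to a subsequence, that they are bounded and converge to it. Then Proposition~\ref{p:compactness} applies. As $e$ is Lipschitz on $\bbS^{d-1}$, \eqref{e:conv-M} and \eqref{e:A} give
\begin{equation}\label{e:A-strong}
A_\eps-\nabla u_\eps\to e(m)\qquad\text{strongly in }L^2(\Om;\R^{d\times d}).
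\end{equation}
In particular, $A_\eps\weakto A$ in $L^2$. Set
\[
S_\eps:=\{x\in\Om:|A_\eps|+|A|\le\eps^{-1/2}\},
\qquad
r_\eps:=\frac1{\eps^2}\int_{\Om\setminus S_\eps}\Phi(I+\eps A_\eps)\d x\ge0 .
\]
Chebyshev's inequality gives $|\Om\setminus S_\eps|\le C\eps$, so $\chi_{S_\eps}A_\eps\weakto A$ in $L^2$ as well. Using \eqref{e:taylor} on $S_\eps$, with an error of at most $\omega(\sqrt\eps)\|A_\eps\|_{L^2}^2$, we obtain
\begin{equation}\label{e:split}
\cG_\eps(u_\eps,m_\eps)=\int_\Om Q(\chi_{S_\eps}A_\eps)\d x+\frac12\int_{\Om^{y_\eps}}|\nabla m_\eps|^2\d z
+\frac{\mu_0}2\int_{\R^d}|\nabla v_{m_\eps}|^2\d z+r_\eps+o(1).
\end{equation}
The three integrals are continuous nonnegative quadratic forms on $L^2$, evaluated at the weakly convergent sequences $\chi_{S_\eps}A_\eps$, $\chi_{\Om^{y_\eps}}\nabla m_\eps$, and $m_\eps$. The lower limit of each is thus at least the corresponding term of $\cG_0(u,m)$. Since $r_\eps\ge0$, the inequality follows.

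\smallskip
\noindent\emph{$\Gamma$-limsup inequality.}
Only $(u,m)\in\cA^w_0$ needs to be considered. Suppose first that $u\in W^{2,\infty}_w$, and take $u_\eps:=u$. Both $u$ and $\nabla u$ are Lipschitz on $\overline\Om$. For small $\eps$, the map $y_\eps=id+\eps u$ is therefore bi-Lipschitz on $\overline\Om$ and a $C^1$ diffeomorphism of $\Om$ onto $\Om^{y_\eps}$. Moreover, $J_\eps\to1$ in $W^{1,\infty}(\Om)$. Define
\[
m_\eps:=(m/J_\eps)\circ y_\eps^{-1}\qquad\text{in }\Om^{y_\eps}.
\]
Then $(u,m_\eps)\in\cA^w_\eps$ and $M_\eps=m$.

By \eqref{e:transport}, $m_\eps\to m$ as distributions in $\R^d$, and by \eqref{e:norm}, $\|m_\eps\|^2_{L^2}\to|\Om|=\|m\|^2_{L^2}$. Hence $m_\eps\to m$ in $L^2(\R^d;\R^d)$, and the magnetostatic energies converge. By \eqref{e:A}, $A_\eps\to A$ in $L^\infty$, so the elastic energies converge to $\int_\Om Q(A)\d x$ by \eqref{e:taylor}. Finally,
\[
\int_{\Om^{y_\eps}}|\nabla m_\eps|^2\d z=\int_\Om\big|\nabla(m/J_\eps)(\nabla y_\eps)^{-1}\big|^2J_\eps\d x\to\int_\Om|\nabla m|^2\d x,
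\]
because $m/J_\eps\to m$ in $W^{1,2}(\Om;\R^d)$ and $\nabla y_\eps\to I$ uniformly. Thus $\cG_\eps(u,m_\eps)\to\cG_0(u,m)$.

The functional $\cG_0(\cdot,m)$ is strongly continuous on $H_w$. Lemma~\ref{l:density} and a diagonal argument in the norm of $X$ now give a strongly convergent recovery sequence for every $u\in H_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
The loads form a fixed bounded linear functional on $X$. Hence the recovery sequences give $\limsup s_\eps\le s_0<\infty$, and Lemma~\ref{l:bounds} gives $\cF_\eps\ge\frac12\cG_\eps-C$. So $s_\eps$ is finite for small $\eps$, and $\cG_\eps$ is eventually bounded along almost minimizers. By Proposition~\ref{p:compactness}, a subsequence of these converges in the stated sense to some $(u,m)\in\cA^w_0$. Along it, the liminf inequality yields
\[
s_0\le\cF_0(u,m)\le\liminf s_\eps\le\limsup s_\eps\le s_0 .
\]
Thus $(u,m)$ minimizes $\cF_0$, and $\cG_\eps(u_\eps,m_\eps)\to\cG_0(u,m)$. The argument applies to every subsequence, so $s_\eps\to s_0$ along the whole sequence.
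\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
By \eqref{e:conv-m}, only the displacements need attention. Since the energies converge, each of the three integrals in \eqref{e:split} converges to its counterpart in $\cG_0(u,m)$, and $r_\eps\to0$. Let $B_\eps:=A_\eps-A$. As $\chi_{S_\eps}A_\eps\weakto A$,
\[
\int_{S_\eps}Q(B_\eps)\d x=\int_{S_\eps}\big(Q(A_\eps)-\bbC A_\eps:A+Q(A)\big)\d x\to0 .
\]
On $S_\eps$ we have $|\eps B_\eps|\le\sqrt\eps$, and on $\Om\setminus S_\eps$ we use $\varrho(I+\eps B_\eps)\le\varrho(I+\eps A_\eps)+\eps|A|$. By \eqref{e:growth} and \eqref{e:taylor},
\[
\frac1{2\eps^2}\int_\Om\varrho(I+\eps B_\eps)^2\d x
\le\int_{S_\eps}Q(B_\eps)\d x+\omega(\sqrt\eps)\|B_\eps\|^2_{L^2}+2r_\eps+\int_{\Om\setminus S_\eps}|A|^2\d x\to0 .
\]
Now apply Lemma~\ref{l:rigidity} to $v=\eps(u_\eps-u)$, which vanishes on $\Gamma$:
\[
\|u_\eps-u\|_{W^{1,2}}\le\frac C\eps\|\varrho(I+\eps B_\eps)\|_{L^2}+C\|\nabla u_\eps-\nabla u-B_\eps\|_{L^2}.
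\]
We have just shown that the first term tends to zero, and the second does so by \eqref{e:A-strong}. For the subsequence in Theorem~\ref{t:min}, convergence of the energies was established in the previous proof.
\end{proof}

We close with the example announced in Remark~\ref{r:formulation}. It is not used in the proofs.

\begin{remark}[An open set $\Gamma$ with $H_w\ne W^{1,2}_w$]\label{r:example}
Let $w=0$, let $(x_k)_{k\ge1}$ be dense in $\partial\Om$, and let $\delta>0$. Points have zero $W^{1,2}$-capacity for $d\ge2$. So there are functions $\psi_k\ge0$ with $\|\psi_k\|_{W^{1,2}(\R^d)}\le2^{-k}\delta$ and $\psi_k=1$ on an open ball $U_k$ centered at $x_k$. Fix $\xi\in\bbS^{d-1}$ and set
\[
\Gamma:=\partial\Om\cap\bigcup_kU_k,\qquad u:=\Big(1-\sum_k\psi_k\Big)^+\xi .
\]
Then $u$ vanishes on every $U_k$, so $u\in W^{1,2}_w$. Since $\|u-\xi\|_{W^{1,2}(\Om)}\le\delta$, the trace of $u$ on $\partial\Om$ is not zero if $\delta$ is small. On the other hand, the elements of $W^{1,p}_w$ are continuous and hence vanish on $\overline\Gamma=\partial\Om$. All elements of $H_w$ therefore have zero trace, and $u\notin H_w$.
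\end{remark}

\end{document}
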